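# The Weil–Petersson metric at the boundary of moduli space: a short proof of a convergent expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzeo–Swoboda and Melrose–Zhu proved that the Weil–Petersson metric has a polyhomogeneous expansion at the boundary of the Deligne–Mumford compactification. We give an elementary proof, valid at all intersections of the boundary divisors. It uses hexagon trigonometry, Fourier series on a cylinder, and completing a square in a fixed Hilbert space. It also shows that the expansion has no logarithms or half-integer powers, and that it converges, with exponentially small error.

## 1. Introduction

Fix a pants decomposition $c_1,\dots,c_N$ of a closed oriented surface of genus $\gamma\ge2$, where $N=3\gamma-3$. Let $\ell_j$ be the Fenchel–Nielsen lengths and $\omega_j$ the twist angles, so that the twist displacement is $\ell_j\omega_j/2\pi$. Each point
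$$w=(\ell,\omega)\in W:=[0,\infty)^N\times(\mathbb R/2\pi\mathbb Z)^N$$
defines a hyperbolic surface $X_w$, with a node (a pair of cusps) wherever $\ell_j=0$. Every point of the compactification $\overline{\mathcal M}_\gamma$ arises in this way from some pants decomposition.

We normalize the Weil–Petersson norm of a transverse-traceless tensor $\kappa$ by $\|\kappa\|_{\rm WP}^2=\frac18\int|\kappa|^2\,dA$. This equals $\int|\mu|^2\,dA$ for the corresponding harmonic Beltrami differential $\mu$.

Suppose that exactly $\ell_1,\dots,\ell_k$ vanish at a point $w^0\in W$. The remaining Fenchel–Nielsen coordinates, denoted $y$, are coordinates on the stratum through $w^0$. Let $g_D$ be the Weil–Petersson metric of this stratum, and define $\eta$ by
$$g_{\rm WP}=\sum_{j=1}^kG_j+g_D+\eta,\qquad G_j:=\frac\pi2\left(\frac{d\ell_j^2}{\ell_j}+\frac{\ell_j^3}{4\pi^4}\,d\omega_j^2\right).\tag{1}$$
We identify $\eta$ with its matrix of coefficients in the coordinates $(\ell_1,\omega_1,\dots,\ell_k,\omega_k,y)$.

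### Previous results

The leading behaviour in (1) is due to Masur [Ma], with refinements by Yamada [Y], Wolpert [W] and others. Obitsu and Wolpert [OW] computed the next tangential term.

The main theorem of Mazzeo and Swoboda [MS, Theorem 1] gives a complete asymptotic expansion
$$\eta\sim\sum_\alpha\sum_{\beta\le N_\alpha}\ell^{\alpha/2}(\log\ell)^\beta\,\eta_{\alpha,\beta}(\omega,y).\tag{2}$$
Here $\alpha,\beta\in\mathbb Z_{\ge0}^k$, the coefficients are smooth, and the expansion may be differentiated. Their proof uses blow-ups of the universal curve, a parametrix, and Melrose's pushforward theorem. It also needs the polyhomogeneity of the uniformizing conformal factor, which Melrose and Zhu [MZ1] proved for $k=1$.

Melrose and Zhu [MZ2] then obtained log-smooth expansions for all $k$, also with marked points, and showed that they are independent of the angles to infinite order. Their proof also expands the solution of the curvature equation on a resolved universal curve and pushes forward. These are the only proofs of (2) that I know of.

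Analyticity at the boundary was studied by Wolf [Wf] and by Wolf and Wolpert [WW]. The latter paper claims that the short lengths are analytic in logarithmic plumbing parameters, but [MZ2] reports an error in the argument. For the four-punctured sphere, series with exponentially small corrections have been computed by physical methods from conformal blocks [HMN].

### New results

Put
$$t_j=\exp(-2\pi^2/\ell_j+i\omega_j),$$
with $t_j=0$ when $\ell_j=0$. This is a $C^\infty$ function on $W$ that vanishes to infinite order at $\ell_j=0$.

**Theorem 1.** *Near any $w^0\in W$,*
$$g_{\rm WP}=\sum_{j=1}^NG_j+R,$$
*where $R$ is a quadratic form in the $2N$ one-forms $\ell_j\,d\ell_j$ and $\ell_j^3\,d\omega_j$. Its coefficients are real-analytic functions of $(\ell,t)$ on a full neighbourhood of $(\ell^0,t^0)$ in $\mathbb R^N\times\mathbb C^N$.*

**Theorem 2.** *For every $k$, the remainder $\eta$ in (1) is $C^\infty$ near $w^0$, up to all faces and corners of $W$. Its Taylor expansion at $\ell_1=\dots=\ell_k=0$ has the form*
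$$\eta\sim\sum_{\alpha\in\mathbb Z_{\ge0}^k,\ \alpha\ne0}\ell^\alpha\,\eta_\alpha(y).$$
*This series converges near $w^0$, and its sum differs from $\eta$ by $\sum_{j\le k}e^{-2\pi^2/\ell_j}r_j$ with each $r_j$ smooth. In particular, (2) holds.*

Theorem 2 is unchanged if $y$ is replaced by any other smooth coordinates on the stratum. Besides the proof, what is new is the absence of logarithms, the convergence, and the analytic dependence on $t$.

### The method

In Fenchel–Nielsen coordinates the hyperbolic metric is already given, so there is no curvature equation to solve. The squared Weil–Petersson norm is the minimum of a quadratic functional over vector fields (§2). Outside the collars, the hyperbolic metric is analytic in the $\ell_j^2$ (§3). Inside the collars, we minimize exactly (§4). What remains is an analytic family of coercive quadratic forms on one fixed Hilbert space, and the minimum of such a family is analytic (§5).

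The individual devices are classical. The Bochner identity and separation of variables on collars both appear in [MS]. The patching in Lemma 3 is the usual argument for the Ehresmann–Thurston principle, and eliminating a subdomain is the Dirichlet-to-Neumann, or Schur complement, method. We use no earlier result on degenerating hyperbolic or Weil–Petersson metrics.

Throughout, a map into a Banach space is called *analytic* if it is locally the sum of a norm-convergent power series.

## 2. Three standard identities

For a symmetric 2-tensor $\psi$ on a surface $(Y,g)$, let $\psi^\circ$ be its trace-free part, and put
$$E_Y(\psi)=\frac18\int_Y|\psi^\circ|^2\,dA.$$

Let $\dot g$ be the derivative of a path of hyperbolic metrics on $X$. We assume that $X$ is closed, or that $X$ has finite area and $\dot g$ has compact support. By definition, the Weil–Petersson norm of $\dot g$ is the norm of its orthogonal projection to the $L^2$ transverse-traceless tensors.

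A trace-free $L^2$ tensor is divergence-free exactly when it is orthogonal to $(\mathcal L_Vg)^\circ$ for every compactly supported vector field $V$. Hence
$$\|\dot g\|_{\rm WP}^2=\inf_VE_X(\dot g+\mathcal L_Vg),\tag{3}$$
where $V$ ranges over compactly supported vector fields of Sobolev class $H^1$.

Pointwise, $\frac12|(\mathcal L_Vg)^\circ|^2=|\nabla V|^2+\nabla_iV^j\nabla_jV^i-(\operatorname{div}V)^2$. On a closed hyperbolic surface, the last two terms integrate by parts to $-\int\operatorname{Ric}(V,V)=\int|V|^2$. This gives Bochner's identity
$$E_X(\mathcal L_Vg)=\frac14\int_X\big(|\nabla V|^2+|V|^2\big)\,dA.\tag{4}$$

Finally, suppose $g=\rho^2|d\zeta|^2$ and put $u=d\zeta(V)$. Then $(\mathcal L_Vg)^\circ=2\rho^2\operatorname{Re}(\partial_{\bar\zeta}u\,d\bar\zeta^2)$, so
$$\tfrac18|(\mathcal L_Vg)^\circ|^2=|\partial_{\bar\zeta}u|^2.\tag{5}$$

## 3. Outside the collars

For a length $\ell\ge0$, write $a=\ell/2\pi$. On the strip $\Sigma_a=\{\zeta=\theta+is:\ 0<s<\pi/a\}$ consider the metric
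$$h_a=\frac{|d\zeta|^2}{f_a(s)},\qquad f_a(s)=\frac{\sin^2(as)}{a^2}.$$
The map
$$Z_a(\zeta)=\frac2a\tanh\frac{a\zeta}2$$
is an isometry from $(\Sigma_a,h_a)$ onto the upper half-plane $\mathbb H$. Both $f_a$ and $Z_a$ are analytic in $a^2$, including at $a=0$, where $f_0(s)=s^2$ and $Z_0(\zeta)=\zeta$.

Vertical lines in $\Sigma_a$ are geodesics. Modulo $\theta\mapsto\theta+2\pi$, the line $s=\pi/(2a)$ is a closed geodesic of length $\ell$. When $a=0$ there is a cusp at $s=\infty$ instead.

A hyperbolic pair of pants with boundary lengths $\ell_1,\ell_2,\ell_3\ge0$ is the double, along three *seams*, of a right-angled hexagon. The other three sides of the hexagon have lengths $\ell_i/2$, a side of length zero being an ideal vertex.

Near its $i$-th boundary geodesic or cusp, the pair of pants has an oriented coordinate $\zeta_i=\theta_i+is_i$, defined modulo $2\pi$. In it the metric is $h_{a_i}$, the surface lies in $s_i\le\pi/(2a_i)$, and the adjacent seams are $\theta_i=0$ and $\theta_i=\pi$. By the collar lemma [B, Theorems 4.1.1 and 4.4.6], the three half-collars
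$$s_i>s_*(a_i),\qquad s_*(a):=a^{-1}\arctan\sinh(\pi a),\quad s_*(0)=\pi,$$
are embedded and disjoint.

Fix $\ell^0\in[0,\infty)^3$ and numbers $\sigma_i$ with $s_*(a_i^0)<\sigma_i<\pi/(2a_i^0)$. For $\ell$ near $\ell^0$, removing the regions $s_i>\sigma_i$ leaves a compact pair of pants $P_\ell$.

**Lemma 3.** *For $\ell$ near $\ell^0$ there are diffeomorphisms $P_{\ell^0}\to P_\ell$ that preserve the coordinates $\zeta_i$ near the boundary, such that the pulled-back metric $g_\ell$ is an analytic function of $\ell^2=(\ell_1^2,\ell_2^2,\ell_3^2)$ with values in $C^r$, for every $r$.*

*Proof.* Place the hexagon in $\mathbb H$, and extend its three coordinates to isometries $\zeta_i^\ell:\mathbb H\to\Sigma_{a_i}$. Number the sides cyclically, so that the seam $\theta_i=0$ is the seam $\theta_{i+1}=\pi$. Fix the position of the hexagon by requiring $Z_{a_1}\circ\zeta_1^\ell=\mathrm{id}$.

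*The coordinates are analytic in $\ell^2$.* The isometries $Z_{a_i}(\zeta_i)$ and $Z_{a_{i+1}}(\zeta_{i+1}-\pi)$ send the common seam into the imaginary axis, with opposite directions. Thus
$$Z_{a_i}(\zeta_i)\,Z_{a_{i+1}}(\zeta_{i+1}-\pi)=-\lambda_i\tag{6}$$
for a constant $\lambda_i>0$.

Suppose first that all $a_i>0$. Since $|Z_a|=2/a$ at the point $\theta=0$, $s=\pi/(2a)$, we have $\lambda_i=4e^{-d}/(a_ia_{i+1})$, where $d$ is the length of the seam. With $S_i=\sinh\pi a_i$, the hexagon formula [B, Theorem 2.4.1] reads
$$S_iS_{i+1}\cosh d=M,\qquad M:=\cosh\pi a_i\cosh\pi a_{i+1}+\cosh\pi a_{i+2}.$$
Therefore
$$\lambda_i=\frac{4\,(S_i/a_i)(S_{i+1}/a_{i+1})}{M+\sqrt{M^2-S_i^2S_{i+1}^2}}.$$
Since $M>S_iS_{i+1}$, this expression is positive and analytic in $\ell^2$ on all of $[0,\infty)^3$. Passing to the limit, (6) holds with this value for hexagons with ideal vertices too. By (6), each map $\zeta_i^\ell$ and its inverse are jointly analytic in the point and in $\ell^2$.

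*Patching.* Let $H_\ell$ be the compact truncated hexagon whose double is $P_\ell$. For $\ell$ near $\ell^0$, the three maps
$$F_{i,\ell}=(\zeta_i^\ell)^{-1}\circ\zeta_i^{\ell^0}$$
are defined on a fixed neighbourhood of $H_{\ell^0}$. They equal the identity when $\ell=\ell^0$. The map $F_{i,\ell}$ intertwines the reflections in the two seams adjacent to side $i$, because these reflections are $\theta_i\mapsto-\theta_i$ and $\theta_i\mapsto2\pi-\theta_i$ for every $\ell$.

Choose a smooth, reflection-invariant partition of unity $\chi_1+\chi_2+\chi_3=1$ on $P_{\ell^0}$, with $\chi_i=1$ near the $i$-th boundary circle and $\chi_i=0$ near the opposite seam. In the hyperboloid model of $\mathbb H$, let $F_\ell$ be $\sum_i\chi_iF_{i,\ell}$, rescaled to lie on the hyperboloid.

Reflections are linear in this model, so near each seam $F_\ell$ intertwines the reflections in that seam. Near the $i$-th truncating arc it preserves $\zeta_i$. For $\ell$ near $\ell^0$ it is $C^1$-close to the identity, and hence an embedding. It therefore maps $\partial H_{\ell^0}$ onto $\partial H_\ell$, maps $H_{\ell^0}$ onto $H_\ell$, and doubles to a diffeomorphism $P_{\ell^0}\to P_\ell$.

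The coefficients of the pulled-back metric are analytic functions of $\ell^2$, of the point, and of the values of $\chi_i$ and $d\chi_i$. Compactness of $H_{\ell^0}$ gives the last assertion. ∎

Now fix $w^0\in W$. Choose one $\sigma_j$ for each curve $c_j$, and apply Lemma 3 to every pair of pants. We obtain a fixed compact surface $K$, the disjoint union of the truncated pants, with metrics $g_\ell$ analytic in $(\ell_1^2,\dots,\ell_N^2)$. Let
$$\mathcal H=H^1(K;TK)$$
be the real Hilbert space of $H^1$ vector fields on $K$, with the norm defined by $g_{\ell^0}$. No boundary condition is imposed.

## 4. Inside the collars

**Lemma 4.** *Let $f$ be smooth and positive on $[\sigma,\sigma']$, and let $u=\sum_{n\in\mathbb Z}u_n(s)e^{in\theta}$ be an $H^1$ function on the cylinder $\sigma\le s\le\sigma'$. Among $H^1$ functions with the same boundary values,*
$$\inf\int|\partial_{\bar\zeta}u|^2\,\frac{d\theta\,ds}{f}=\frac\pi2\sum_{n\in\mathbb Z}\frac{|e^{n\sigma'}u_n(\sigma')-e^{n\sigma}u_n(\sigma)|^2}{\int_\sigma^{\sigma'}e^{2ns}f\,ds}.$$

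*Proof.* Since $\partial_{\bar\zeta}u=\frac i2\sum(u_n'+nu_n)e^{in\theta}$, the integral equals
$$\frac\pi2\sum_n\int_\sigma^{\sigma'}\frac{|(e^{ns}u_n)'|^2}{e^{2ns}f}\,ds.$$
Cauchy–Schwarz bounds each term below by the corresponding term in the statement. Equality holds when $(e^{ns}u_n)'$ is a constant multiple of $e^{2ns}f$. To approach the bound, replace the modes with $|n|\le n_0$ by these optimal ones and let $n_0\to\infty$. ∎

Let $w$ be near $w^0$, with all $\ell_j>0$. Then $X_w$ is $(K,g_\ell)$ with $N$ cylinders $C_j$ attached. We examine one cylinder $C$ and drop the index $j$.

The two halves of $C$ have coordinates $\zeta^+$ and $\zeta^-$. The Fenchel–Nielsen gluing is
$$\zeta^++\zeta^-=T,\qquad T:=\omega+i\pi/a.$$
(Other conventions for the twist replace $\omega$ by $\pm\omega+\text{const}$, which does not affect the theorems.) In the coordinate $\zeta=\zeta^+$, the cylinder is $\sigma\le s\le\sigma':=\pi/a-\sigma$, with metric $h_a$. Put
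$$q=e^{-(\sigma'-\sigma)+i\omega}=e^{2\sigma}t,\qquad f=f_a.$$

Let $w(\varepsilon)$ be a path through $w$ with velocity $\dot w$. Direct computation gives
$$a^3|\dot T|^2=G(\dot w),\qquad \xi:=a^3\dot T=\frac{\ell^3\dot\omega}{8\pi^3}-i\,\frac{\ell\dot\ell}{4\pi}.\tag{7}$$

Choose a smooth function $\chi(s)$ equal to $0$ near $\sigma$ and to $1$ near $\sigma'$. Identify $X_w$ with $X_{w(\varepsilon)}$ by the identity on $K$, and on each cylinder by
$$\zeta\mapsto\zeta+\big(T(\varepsilon)-T\big)\chi(s).$$
This map preserves $\zeta^+$ near one end and $\zeta^-$ near the other, so the pieces fit together smoothly.

Let $\dot g$ be the resulting variation of the hyperbolic metric $g$ of $X_w$. On $K$,
$$\dot g=\sum_j2\ell_j\dot\ell_j\,\frac{\partial g_\ell}{\partial(\ell_j^2)}=-8\pi\sum_j(\operatorname{Im}\xi_j)\,\frac{\partial g_\ell}{\partial(\ell_j^2)}=:\psi_\ell(\xi).$$
On $C$, the tensor $\dot g$ is the Lie derivative of $g$ along the vector field with $\zeta$-component $\dot T\chi$, plus a pure-trace term from the variation of $h_a$. By (5),
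$$E_C(\dot g+\mathcal L_Vg)=\int_C|\partial_{\bar\zeta}u|^2\,\frac{d\theta\,ds}f,\qquad u=d\zeta(V)+\dot T\chi.$$

Fix $v=V|_K\in\mathcal H$. On the two circles where $C$ meets $K$, write $d\zeta^\pm(v)=\sum_nv_n^\pm e^{in\theta^\pm}$. The trace inequality on the fixed surface $K$ says that
$$\sum_n(1+|n|)\,|v_n^\pm|^2\le\text{const}\cdot\|v\|_{\mathcal H}^2.\tag{8}$$
Since $d\zeta^-=-d\zeta$ and $\theta^-=\omega-\theta$, the boundary values of $u$ are
$$u_n(\sigma)=v_n^+,\qquad u_n(\sigma')=\delta_{n0}\dot T-e^{-in\omega}v_{-n}^-.$$

Apply Lemma 4, using the symmetry $f(\pi/a-s)=f(s)$ in the terms with $n>0$. With
$$I_m=\int_\sigma^{\sigma'}e^{-2m(s-\sigma)}f\,ds,\qquad \nu=v_0^++v_0^-,$$
we obtain
$$\inf_{V|_K=v}E_C(\dot g+\mathcal L_Vg)=\frac{\pi}{2I_0}\,|\dot T-\nu|^2+Q^1,$$
where
$$Q^1:=\frac\pi2\sum_{m\ge1}\frac{|v_{-m}^++q^mv_m^-|^2+|v_{-m}^-+q^mv_m^+|^2}{I_m}.\tag{9}$$

The integrals $I_m$ are elementary. First,
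$$I_0=\frac\pi2\,(a^{-3}-b),\qquad b=b(a):=\frac4\pi\int_0^\sigma f_a\,ds.$$
Expanding the square and using (7),
$$\frac\pi{2I_0}\,|\dot T-\nu|^2=G(\dot w)+Q^0,\qquad Q^0:=\frac{b|\xi|^2-2\operatorname{Re}(\xi\bar\nu)+a^3|\nu|^2}{1-a^3b}.\tag{10}$$
So the singular term $G$ separates off exactly.

For $m\ge1$, the identity $f'''=-4a^2f'$ shows that
$$e^{-2ms}\Big(f+\frac{f''+2mf'}{4(m^2+a^2)}\Big)\quad\text{has derivative}\quad-2m\,e^{-2ms}f.$$
Hence
$$2mI_m=\Big(f+\frac{f''+2mf'}{4(m^2+a^2)}\Big)-(q\bar q)^m\Big(f+\frac{f''-2mf'}{4(m^2+a^2)}\Big),\tag{11}$$
with $f,f',f''$ all evaluated at $s=\sigma$.

We now restore the index $j$. For $p=(\ell,t)$, $v\in\mathcal H$ and $\xi=(\xi_j)\in\mathbb C^N$, define
$$Q_p(v,\xi)=E_{(K,g_\ell)}\big(\psi_\ell(\xi)+\mathcal L_vg_\ell\big)+\sum_{j=1}^N\big(Q_j^0+Q_j^1\big).\tag{12}$$
The extensions of $v$ to different cylinders can be chosen independently. We have therefore proved that, for every $v\in\mathcal H$,
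$$\inf_{V|_K=v}E_{X_w}(\dot g+\mathcal L_Vg)=\sum_{j=1}^NG_j(\dot w)+Q_p(v,\xi).\tag{13}$$

## 5. Proof of Theorem 1

Regard $\ell\in\mathbb R^N$ and $t\in\mathbb C^N$ as independent variables. Define $Q_p$ by (9)–(12), with $a_j=\ell_j/2\pi$, $q_j=e^{2\sigma_j}t_j$, and $I_m$ given by (11). Let $p^0=(\ell^0,t^0)$.

**Step 1. Near $p^0$, the map $p\mapsto Q_p$ is analytic, with values in the bounded real quadratic forms on $\mathcal H\oplus\mathbb C^N$.**

The first term of (12) is the integral over $K$ of a quadratic expression in $\xi$, $v$ and the first derivatives of $v$. By Lemma 3, its coefficients are analytic in $\ell$ with values in $C^0(K)$.

In $Q^0$, the functional $\nu$ is bounded by (8), and $b$ is analytic in $a$. The denominator $1-a^3b$ is positive at $p^0$: it equals $1$ if $a^0=0$, and $2a^3I_0/\pi$ otherwise.

For $Q^1$, treat $a,q,\bar q$ as independent complex variables in a small polydisc about their values at $p^0$. Since $|q^0|<1$, formula (11) shows that $2mI_m\to f_a(\sigma)\neq0$ as $m\to\infty$, uniformly on the polydisc.

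At the centre of the polydisc, every $I_m$ is positive. This is clear if $a^0>0$. If $a^0=0$, then $q^0=0$ and (11) gives
$$I_m=\int_\sigma^\infty e^{-2m(s-\sigma)}s^2\,ds.\tag{14}$$
After shrinking the polydisc, the functions $1/(mI_m)$ are therefore holomorphic and bounded uniformly in $m$.

By (8), for each $v$ the series (9) converges uniformly on the polydisc to a holomorphic function bounded by $\text{const}\cdot\|v\|_{\mathcal H}^2$. Its Taylor coefficients are quadratic forms in $v$, and Cauchy's estimates show that the Taylor series converges in norm.

**Step 2. The form $v\mapsto Q_{p^0}(v,0)$ is coercive.**

Let $p$ come from a point $w$ with all $\ell_j>0$, and take $\dot w=0$ in (13). Bochner's identity (4) on the closed surface $X_w$ gives
$$Q_p(v,0)=\inf_{V|_K=v}\frac14\int_{X_w}\big(|\nabla V|^2+|V|^2\big)\,dA\ \ge\ \frac14\|v\|^2_{H^1(K,g_\ell)}.$$
Let $w\to w^0$. By Step 1, $Q_{p^0}(v,0)\ge\frac14\|v\|_{\mathcal H}^2$.

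**Step 3. Complete the square.**

Using real inner products, write
$$Q_p(v,\xi)=\langle\mathsf A_pv,v\rangle+2\langle\mathsf B_p\xi,v\rangle+\langle\mathsf C_p\xi,\xi\rangle,$$
with $\mathsf A_p$ and $\mathsf C_p$ self-adjoint. By Step 1, all three operators are analytic in $p$. By Step 2, $\mathsf A_p\ge\frac18$ for $p$ near $p^0$, so $\mathsf A_p^{-1}$ is analytic too. Hence
$$R_p(\xi):=\min_{v\in\mathcal H}Q_p(v,\xi)=\big\langle(\mathsf C_p-\mathsf B_p^*\mathsf A_p^{-1}\mathsf B_p)\,\xi,\xi\big\rangle$$
is a quadratic form in $\xi$ whose coefficients are analytic in $p$.

By (3) and (13),
$$\|\dot w\|_{\rm WP}^2=\sum_{j=1}^NG_j(\dot w)+R_p(\xi).$$
By (7), the real and imaginary parts of $\xi_j$ are constant multiples of $\ell_j^3\dot\omega_j$ and $\ell_j\dot\ell_j$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Write $\ell'=(\ell_1,\dots,\ell_k)$ and $t'=(t_1,\dots,t_k)$. For $j>k$, both $t_j$ and $G_j$ are analytic in $y$. By Theorem 1, the coefficient matrix of
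$$g_{\rm WP}-\sum_{j\le k}G_j=\sum_{j>k}G_j+R$$
is $\Gamma(\ell',t',y)$ for a real-analytic function $\Gamma$.

We claim that $\Gamma(0,0,y)=g_D$. Let $w$ be a point with $\ell'=0$. For $j\le k$ we then have $\xi_j=0$, $q_j=0$ and $Q_j^0=0$. The surface $X_w$ consists of $K$, the cylinders $C_j$ with $j>k$, and two cusps $s\ge\sigma_j$ for each $j\le k$. The metric $h_0$ on these cusps does not vary with $y$.

Compute $g_D$ from (3), as in §4. The contributions of $K$ and of the cylinders are as before. On a cusp, apply Lemma 4 with $f=s^2$ and zero boundary values at $s=\sigma'$, and let $\sigma'\to\infty$. The terms with $n\ge0$ decrease to zero. What remains is $\frac\pi2\sum_{m\ge1}|v_{-m}^\pm|^2/I_m$, with $I_m$ as in (14). The two cusps at the $j$-th node thus contribute exactly $Q_j^1$. So $g_D=\sum_{j>k}G_j+R$ at $w$, which proves the claim.

Consequently
$$\eta=\Gamma(\ell',t',y)-\Gamma(0,0,y).$$
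This is $C^\infty$ on $W$ near $w^0$, because each $t_j$ is. By the fundamental theorem of calculus,
$$\Gamma(\ell',t',y)-\Gamma(\ell',0,y)=\sum_{j\le k}e^{-2\pi^2/\ell_j}\,r_j$$
with each $r_j$ smooth, and this difference vanishes to infinite order at $\ell'=0$. The Taylor series of $\eta$ in $\ell'$ is therefore the convergent power series of $\Gamma(\ell',0,y)-\Gamma(0,0,y)$.

Taylor's theorem, applied to $\eta$ and its derivatives, now gives (2), with compatible expansions at every face and corner. ∎

## 7. Complement: holomorphic coordinates

This section is not used above. It shows that $\eta$ is also smooth if $y$ is extended off the stratum by holomorphic coordinates, or if one uses the coordinates of [MZ2].

We use the standard properties of the Kuranishi family of a stable curve [ACG, Chapter XI]:

- Its base is an orbifold chart of $\overline{\mathcal M}_\gamma$. It has coordinates $z_1,\dots,z_N$ such that, for $j\le k$, the $j$-th node persists exactly on $z_j=0$.
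- Every holomorphic deformation of the curve is locally the pullback of this family by a holomorphic map.
- If the deformation has local equation $x^+x^-=t_j$ at the $j$-th node, then $z_j$ pulls back to $t_j$ times a nonvanishing holomorphic function.

**Proposition 5.** *For such coordinates at $X_{w^0}$, the functions*
$$\big(1/\log|z_j|^{-1},\ \arg z_j\big)_{j\le k},\qquad(z_j)_{j>k}$$
*form a smooth chart of $W$ near $w^0$. So do $(\ell_j,\omega_j)_{j\le k}$ and $(z_j)_{j>k}$.*

*Proof.* By Lemma 3, the Beltrami coefficient of $g_\ell$ relative to $g_{\ell^0}$ vanishes near $\partial K$ and extends holomorphically to complex values of $\ell^2$. Solutions of the Beltrami equation depend holomorphically on such parameters [AB], so we obtain a holomorphic family of complex structures on $K$.

For each $j$, attach $\{x^+x^-=t_j,\ |x^\pm|\le e^{-\sigma_j}\}$ to $K$ by $x^\pm=e^{i\zeta^\pm}$. The result is a holomorphic deformation of $X_{w^0}$ with $2N$ complex parameters, whose fibre at $(\ell^2,t(w))$ is $X_w$. Hence
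$$z_j=t_je^{\phi_j}\quad(j\le k),\qquad z_j=\phi_j\quad(j>k),$$
where the $\phi_j$ are holomorphic functions of $(\ell^2,t)$. For $j\le k$ this gives
$$\frac1{\log|z_j|^{-1}}=\frac{\ell_j}{2\pi^2-\ell_j\operatorname{Re}\phi_j},\qquad\arg z_j=\omega_j+\operatorname{Im}\phi_j.$$

All these functions are smooth on $W$. At $w^0$, their differentials are, in the order listed, $d\ell_j/2\pi^2$, then $d\omega_j$ plus a combination of the $dy$, and then combinations of the $dy$ alone. The last block is invertible, because $y$ and $(z_j)_{j>k}$ are both smooth coordinates on the stratum. The inverse function theorem gives both assertions. ∎

In particular, for closed surfaces, the logarithmic terms allowed in the expansions of the Weil–Petersson metric and of the short geodesic lengths in [MZ2] all vanish.
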